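\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cs}{\mathbb{G}_m}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\Azo}{\scrA_0^2}
\newcommand{\tX}{\tilde{X}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sreg}{S_{\mathrm{reg}}}
\newcommand{\Rreg}{R_{\mathrm{reg}}}
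\newcommand{\Mreg}{M_{\mathrm{reg}}}
\newcommand{\Qreg}{Q^!_{\mathrm{reg}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf A short proof of the quantum Hikita conjecture\\ for hypertoric varieties and Springer resolutions}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
Kamnitzer, McBreen, and Proudfoot conjectured that the D-module of graded traces of a conical symplectic singularity is the specialized quantum D-module of its dual, and they proved this for hypertoric varieties and for Springer resolutions. We deduce both cases from one elementary criterion, which rests on the uniqueness of power series solutions. Neither D-module has to be computed. In the hypertoric case we count the lines through two points, and for the Springer resolution we use only the quadratic Casimir element.
\end{quote}}

\section{Introduction}
Symplectic duality predicts that functions on a conical symplectic singularity $X$ know about the topology of a symplectic resolution $\tX^!$ of a second singularity $X^!$. The {\bf Hikita conjecture} \cite{Hikita} recovers the cohomology ring of $\tX^!$ from a fixed scheme in $X$. Nakajima's {\bf equivariant Hikita conjecture} \cite[Conjecture 8.9]{KTWWY} recovers the equivariant cohomology ring as a subquotient $B$ of the quantization $\scrA$ of $X$.

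Kamnitzer, McBreen, and Proudfoot \cite{KMP} deformed both sides of the latter statement to modules over a ring $\Rreg$ of differential operators. The algebra $B$ becomes the {\bf D-module of graded traces} $\Mreg$, and equivariant cohomology becomes the {\bf specialized quantum D-module} $\Qreg$. Their {\bf quantum Hikita conjecture} \cite[Conjecture 5.1]{KMP} reads as follows.

\begin{conjecture}\label{conj}
For a dual pair $X$ and $X^!$, the assignment $1\mapsto 1$ extends to an isomorphism of graded $\Rreg$-modules $\Mreg\cong\Qreg$.
\end{conjecture}

Our purpose is to give a short proof of their main result \cite[Theorem 1.2]{KMP}.

\begin{theorem}\label{main}
Conjecture \ref{conj} is true for Gale dual hypertoric varieties and for the nilpotent cones of Langlands dual semisimple Lie algebras {\em (Theorems \ref{hypertoric} and \ref{Springer})}.
\end{theorem}

The proof in \cite{KMP} treats the two families separately, and in each it finds complete presentations of both modules. For the Springer resolution this involves the geometric Harish-Chandra map, the Weyl character formula, the affine Knizhnik--Zamolodchikov connection, and the theorem of Cherednik and Matsuo that relates this connection to the Calogero--Moser system. For hypertoric varieties it involves a combinatorial reduction of the trace relations, a spanning theorem from \cite{McBP}, and the differential equations of \cite[Proposition 6.4]{McBS}.

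We quote none of these results. The equivariant Hikita conjecture is immediate in both families. Given that conjecture, each of the two modules is generated by a tuple of power series, one for each fixed point of $\tX^!$. To see that the two tuples agree, it is enough to find common differential equations that determine their coefficients recursively (Theorem \ref{criterion}). For the Springer resolution, a single equation of order two does the job. For hypertoric varieties we use one equation for each circuit, which we derive by a dimension count.

Besides textbook material, our inputs are the classical equivariant cohomology rings and the formulas for quantum multiplication by a divisor in \cite{BMO} and \cite{McBS}. These formulas are already needed in \cite{KMP} to know that $\Qreg$ is defined, and of the second we use only its general shape.

\begin{remark}\label{credit}
Several ideas below come from earlier work. The use of Verma modules to produce solutions of $\Mreg$, and the reduction modulo $\hbar$ that bounds its size, appear in \cite[Sections 3.5--3.7]{KMP}; we reprove what we need. The closest result to Theorem \ref{criterion} is due to Dinkins, Karpov, and Krylov \cite[Theorem 1]{DKK}, who adapt the method of \cite{KS}. They reduce a quasimap version of the conjecture for quiver varieties to an equality between vertex functions and graded traces, which they verify for ADE quivers with minuscule framings and for the Jordan quiver. The first two steps of our proof are a reduction of the same kind. The third step, which spares us from computing any solution, is the recursion argument used by Kim \cite[Lemma 1]{Kim}, following Givental, for the flag variety; it is older still in Harish-Chandra's theory of spherical functions. Our contribution is to observe that these ideas together prove Theorem \ref{main} with very little calculation.
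\end{remark}

\section{Algebraic construction}
In this section we recall the definition of $\Mreg$ and construct its solutions.

\subsection{Equivariant roots}
Let $T$ be a maximal torus of Hamiltonian automorphisms of $X$, with Lie algebra $\ft$, and let $\scrA$ be the canonical quantization of the universal deformation of $X$. We need only the following features of $\scrA$, all of which are visible in our examples. It is a finitely generated $\N$-graded algebra with $\scrA^0=\C$, it has a central element $\hbar$ of degree 2, and $\scrA/\hbar\scrA$ is commutative. It has a compatible grading by weights $\la\in\ft^*_\Z$. The space $\Azo$ of elements of weight 0 and degree 2 surjects onto $\ft$, and
$$[x,a]=\hbar\langle\la,x\rangle a\qquad\text{for $x\in\Azo$ and $a\in\scrA_\la$},$$
where $\la$ is paired with the image of $x$ in $\ft$. Put
$$P:=\Sym\Azo,\qquad \Lambda:=\Sym\ker(\Azo\to\ft),\qquad \Bbbk:=\operatorname{Frac}\Lambda.$$
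The subring $\Lambda\subset P$ contains $\hbar$ and maps to the centre of $\scrA$.

Let $\scrA^+$ be the positive degree part of $\scrA$. The set $\Sigma$ of {\bf equivariant roots} consists of the nonzero weights of $\scrA^+/(\scrA^+)^2$. Fix $\xi\in\ft_\Z$ that vanishes on no root. We call $\langle\la,\xi\rangle$ the {\bf height} of $\la$, and we write $\Sigma_+$ for the set of roots of positive height. Let $\scrA_-$ be the sum of the weight spaces of negative height, and let $B$ be the weight zero part of $\scrA/\scrA\scrA_-$.

Choose finitely many homogeneous generators of $\scrA$ with weights in $\Sigma\cup\{0\}$, and list them in order of decreasing height. Since they commute modulo $\hbar$, induction on degree shows that the {\bf ordered monomials} in them span $\scrA$ over $\C[\hbar]$. An ordered monomial of positive height begins with a generator whose weight lies in $\Sigma_+$, so
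\begin{equation}\label{B}
B=\scrA_0\Big/\sum_{\langle\mu,\xi\rangle>0}\scrA_\mu\scrA_{-\mu}=\scrA_0\Big/\sum_{\al\in\Sigma_+}\scrA_\al\scrA_{-\al}.
\end{equation}

\subsection{The module of graded traces}
Let $\Sreg:=\C[q^\al,(1-q^\al)^{-1}\mid\al\in\Sigma_+]\subset\C(T)$, placed in degree zero. Each $x\in\Azo$ defines a derivation by $\partial_xq^\la=\langle\la,x\rangle q^\la$. The ring $\Rreg$ is $\Sreg\otimes P$, with the commutation rule $[x,s]=\hbar\partial_xs$ for $s\in\Sreg$. It acts on $\Sreg\otimes\scrA_0$, with $x$ acting as $\hbar\partial_x+x$. The module $\Mreg$ is the quotient of $\Sreg\otimes\scrA_0$ by the $\Sreg$-span of the elements
$$ab-q^\la ba\qquad(\la\in\N\Sigma_+,\ a\in\scrA_\la,\ b\in\scrA_{-\la}).$$
This span is a submodule, because applying $x$ to such an element replaces $a$ by $xa$. For $\al\in\Sigma_+$, the relation can be rewritten as
\begin{equation}\label{commutator}
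ab=\frac{q^\al}{1-q^\al}\,[b,a]\quad\text{in $\Mreg$}\qquad(a\in\scrA_\al,\ b\in\scrA_{-\al}).
\end{equation}

\subsection{Traces}
An {\bf exponent} is a $\Lambda$-algebra map $\chi:P\to\Lambda$, which we write as $f\mapsto f(\chi)$. For $\la\in\ft^*_\Z$, let $\chi+\hbar\la$ be the exponent that sends $x\in\Azo$ to $x(\chi)+\hbar\langle\la,x\rangle$.

Let $\Bbbk[[q]]$ be the ring of formal series $\sum_{\la\in\N\Sigma_+}c_\la q^\la$ with $c_\la\in\Bbbk$. It is a local ring containing $\Sreg\otimes\Lambda$. We write $N_\chi$ for $\Bbbk[[q]]$ regarded as an $\Rreg$-module, with $x$ acting as $\hbar\partial_x+x(\chi)$. Given $r\in\Rreg=\Sreg\otimes P$, let $r^0\in P$ be the result of setting $q=0$ in the first factor. Then
\begin{equation}\label{leading}
r\cdot q^\la=r^0(\chi+\hbar\la)\,q^\la+(\text{terms of greater height})\quad\text{in $N_\chi$}.
\end{equation}
Given an $\Rreg$-module with a distinguished element 1, a {\bf solution with exponent} $\chi$ is a module map to $N_\chi$ that sends $1$ to a series with constant term 1.

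\begin{lemma}\label{Msol}
If $\chi$ factors through an algebra map $B\to\Lambda$, then $\Mreg$ has a solution with exponent $\chi$.
\end{lemma}

\begin{proof}
Use the map $\scrA_0\to B\to\Lambda\subset\Bbbk$ to form the Verma module $V:=(\scrA/\scrA\scrA_-)\otimes_{\scrA_0}\Bbbk$. It is graded by $\ft^*_\Z$, and $V_0=B\otimes_{\scrA_0}\Bbbk=\Bbbk$. It is spanned over $\Bbbk$ by ordered monomials in the generators of positive height, so each $V_\mu$ is finite dimensional and vanishes unless $\mu\in\N\Sigma_+$. Define an $\Sreg$-linear map $\tau:\Sreg\otimes\scrA_0\to N_\chi$ by
$$\tau(a):=\sum_\mu\tr(a|V_\mu)\,q^\mu.$$
It is $\Rreg$-linear because $x\in\Azo$ acts on $V_\mu$ by the scalar $x(\chi)+\hbar\langle\mu,x\rangle$. For $a\in\scrA_\la$ and $b\in\scrA_{-\la}$, we have $\tr(ab|V_{\mu+\la})=\tr(ba|V_\mu)$ for all $\mu\in\ft^*_\Z$. Hence $\tau(ab)=q^\la\tau(ba)$, and $\tau$ descends to $\Mreg$.
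\end{proof}

\section{Geometric construction}
We now do the same for the quantum D-module.

\subsection{The specialized quantum D-module}
Let $T^!$ be the maximal Hamiltonian torus of $X^!$, and let $H:=H^*_{T^!\times\cs}(\tX^!;\C)$. The data of a dual pair include compatible identifications
$$\Azo=H^2_{T^!\times\cs}(\tX^!;\C),\qquad\Lambda=H^*_{T^!\times\cs}(pt;\C),\qquad\ft^*_\Z=H_2(\tX^!;\Z),$$
which we will spell out in both examples. We write $[f]$ for the image of $f\in P$ in the classical ring $H$. Since $\tX^!$ has no odd cohomology, $H$ is free over $\Lambda$ and $H/\hbar H=H^*_{T^!}(\tX^!;\C)$.

Let $\star$ be the quantum product, shifted by the canonical theta characteristic. Duality also requires that $\Sigma_+$ be the set of positive K\"ahler roots, so that
\begin{equation}\label{shape}
x\star c=x\cup c+\hbar\sum_{\al\in\Sigma_+}\langle\al,x\rangle\frac{q^\al}{1-q^\al}L_\al(c)\qquad(x\in\Azo,\ c\in H)
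\end{equation}
for certain $\Lambda$-linear operators $L_\al$ on $H$. The graded $\Rreg$-module $\Qreg$ is $\Sreg\otimes H$, with $x$ acting as $\hbar\partial_x+x\,\star$.

\begin{remark}\label{signs}
Let $h$ be the weight of the symplectic form, normalized so that the tangent weights at a fixed point come in pairs with sum $h$. In both examples $\hbar=-h$, as in \cite[Sections 6.5 and 7.6]{KMP}. That paper writes the connection with $-x\,\star$ in place of $x\,\star$. With that sign, $\hbar\in\Rreg$ acts as multiplication by $h$, and the commutation rule requires $x$ to act as $h\partial_x-x\,\star$. The automorphism of $H$ given by $(-1)^k$ in degree $2k$ fixes 1 and carries that action to ours.
\end{remark}

\subsection{Solutions}
Assume from now on that $\tX^!$ has finitely many $T^!$-fixed points and that $P\to H$ is surjective. Restriction to a fixed point $p$ defines an exponent $\chi_p$. By the localization theorem, $\Bbbk\otimes_\Lambda H$ has a basis of idempotents $\epsilon_p$ with $[f]\epsilon_p=f(\chi_p)\epsilon_p$. The same theorem for $T^!$ alone shows that the $\chi_p$ remain distinct modulo $\hbar$. Therefore
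\begin{equation}\label{distinct}
\text{the exponents $\chi_p+\hbar\la$ are distinct for distinct pairs $(p,\la)$.}
\end{equation}
The next lemma is the usual fundamental solution of the quantum connection.

\begin{lemma}\label{Qsol}
For each fixed point $p$, $\Qreg$ has a solution with exponent $\chi_p$.
\end{lemma}

\begin{proof}
Let $\hat Q:=\Bbbk[[q]]\otimes_\Lambda H$. Its quotient by the terms of height at least $k$ is finite dimensional over $\Bbbk$. The commutative ring $P$ acts on this quotient triangularly in the basis $q^\la\epsilon_p$, with diagonal characters $\chi_p+\hbar\la$. By \eqref{distinct}, the quotient is a direct sum of joint eigenlines, one for each of these characters. Letting $k$ grow, we obtain for each $p$ a unique $\chi_p$-eigenvector $\tilde\epsilon_p\in\hat Q$ with constant term $\epsilon_p$. These vectors form a basis over $\Bbbk[[q]]$, and $\Bbbk[[q]]\tilde\epsilon_p\cong N_{\chi_p}$ by the Leibniz rule. Since $1=\sum\epsilon_p$, projection onto this summand is a solution.
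\end{proof}

\section{Duality}
We can now state the criterion from which both cases of Theorem \ref{main} will follow. Condition (a) is the equivariant Hikita conjecture, in the case where $H$ is generated by divisors.

\begin{theorem}\label{criterion}
Suppose that $\tX^!$ has finitely many $T^!$-fixed points, and that the following conditions hold.
\begin{itemize}
\item[(a)] The maps $P\to B$ and $P\to H$ are surjective and have the same kernel.
\item[(b)] For each fixed point $p$ and each nonzero $\la\in\N\Sigma_+$, there is an element $r\in\Rreg$ that kills both $1\in\Mreg$ and $1\in\Qreg$ and satisfies $r^0(\chi_p+\hbar\la)\neq0$.
\end{itemize}
Then Conjecture \ref{conj} holds.
\end{theorem}

\begin{proof}
Choose homogeneous $b_1,\ldots,b_m\in P$ that map to a $\Lambda$-basis of $B\cong H$. Let $E$ stand for either $\Mreg$ or $\Qreg$.

We first show that the elements $b_i\cdot1$ span $E$ over $\Sreg\otimes\Lambda$. By induction on degree, it suffices to check this modulo $\hbar$. For $\Qreg$, Equation \eqref{shape} gives $b_i\cdot1\equiv[b_i]$. For $\Mreg$, the right-hand side of \eqref{commutator} is divisible by $\hbar$, so \eqref{B} shows that $\Mreg/\hbar\Mreg$ is a quotient of $\Sreg\otimes B$.

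Next, Lemmas \ref{Msol} and \ref{Qsol} provide a module map
$$E\to\bigoplus_pN_{\chi_p},\qquad1\mapsto(\phi^E_p)_p,$$
in which every $\phi_p^E$ has constant term 1. The square matrix $(b_i\cdot\phi_p^E)$ has constant term $(b_i(\chi_p))$, which is invertible over $\Bbbk$ by localization. So the images of our spanning set are linearly independent over $\Bbbk[[q]]$, and the map is injective. Thus $E$ is isomorphic to the submodule generated by $(\phi_p^E)_p$.

Finally, we show that $\phi_p^E$ is the same for both choices of $E$. If not, let $cq^\la$ be a nonzero term of least height in the difference. The constant terms agree, so $\la\neq0$. The element $r$ supplied by (b) kills the difference. But by \eqref{leading}, applying $r$ produces the nonzero coefficient $c\,r^0(\chi_p+\hbar\la)$ in front of $q^\la$, a contradiction.

It follows that $r\cdot1\mapsto r\cdot1$, for $r\in\Rreg$, is a well-defined isomorphism $\Mreg\to\Qreg$. It is graded because both generators have degree zero.
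\end{proof}

\section{The hypertoric case}
In this section we check the hypotheses of Theorem \ref{criterion} for hypertoric varieties.

\subsection{The hypertoric enveloping algebra}
Let $\gamma_1,\ldots,\gamma_n$ be nonzero vectors spanning $\ft_\Z$, each lying in the span of the others, such that every $\C$-basis of $\ft$ among them is a $\Z$-basis of $\ft_\Z$. We embed $\ft^*_\Z$ in $\Z^n$ by $\la_i:=\langle\la,\gamma_i\rangle$.

A {\bf circuit} is a primitive nonzero $\al\in\ft^*_\Z$ whose support $C$ is minimal. (In \cite{KMP} these are the cocircuits of $\gamma$, or the circuits of its Gale dual.) By minimality, the $\gamma_k$ with $k\notin C$ span the hyperplane $\al^\perp$, and a basis chosen from among them is completed to a $\Z$-basis of $\ft_\Z$ by any $\gamma_i$ with $i\in C$. So these $\gamma_k$ generate $\al^\perp\cap\ft_\Z$, and $\al_i=\pm1$ for all $i\in C$.

Consider the Weyl algebra over $\C[\hbar]$ with generators $z_i,w_i$ of degree 1 and $[w_i,z_j]=\delta_{ij}\hbar$. Give $z_i$ the $i^\text{th}$ unit vector of $\Z^n$ as its weight, and give $w_i$ the opposite weight. Then $\scrA$ is the sum of the weight spaces indexed by $\ft^*_\Z$. Setting $a_i:=z_iw_i$, we have
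$$\scrA_0=P=\C[a_1,\ldots,a_n,\hbar],\qquad\scrA_\la=Pm^\la=m^\la P,\qquad m^\la:=\prod_{\la_i>0}z_i^{\la_i}\prod_{\la_i<0}w_i^{-\la_i}.$$
The following lemma is a standard fact about unimodular configurations \cite[Chapter 8]{Sturmfels}.

\begin{lemma}\label{roots}
The set $\Sigma$ is the set of circuits.
\end{lemma}

\begin{proof}
A weight $\la\neq0$ is a root if and only if $m^\la$ is not a product of two nonconstant monomials of $\scrA/\hbar\scrA$. For a circuit, such a factorization would split the support, which is impossible. Conversely, given $\la\neq 0$, consider the nonzero $\mu\in\ft^*_\Q$ such that $\mu_i\la_i>0$ whenever $\mu_i\neq0$, and choose one with minimal support. If some nonzero $\nu\in\ft^*_\Q$ had support strictly inside that of $\mu$, we could move $\mu$ in the direction $\pm\nu$ until a first coordinate vanished, contradicting our choice. So $\mu$ is a positive multiple of a circuit $\al$, and $m^\al$ divides $m^\la$.
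\end{proof}

Fix $\al\in\Sigma_+$ with support $C$. For $i\in C$, put $v_i:=a_i$ if $\al_i=1$ and $v_i:=-a_i-\hbar$ if $\al_i=-1$, so that $\langle\al,v_i\rangle=1$. Write $v_I:=\prod_{i\in I}v_i$ for $I\subset C$, and $v_C^+:=\prod_{i\in C}(v_i+\hbar)$. Since $w_iz_i=a_i+\hbar$, we have
\begin{equation}\label{mm}
m^\al m^{-\al}=\pm v_C\qquad\text{and}\qquad m^{-\al}m^\al=\pm v_C^+,
\end{equation}
with the same sign. Hence $1\in\Mreg$ is killed by
$$r_\al:=v_C-q^\al v_C^+.$$

\subsection{The dual variety}
Let $K^!\subset\cs^n$ be the torus with cocharacter lattice $\ft^*_\Z$. It acts on $\C^{2n}$, scaling the coordinates $x_i$ and $y_i$ by the characters $\gamma_i$ and $-\gamma_i$, and it acts freely on the $\xi$-semistable locus. The quotient $Y:=\C^{2n}/\!\!/_{\!\xi}\,K^!$ is smooth, is projective over an affine variety, and has trivial canonical bundle. The map $\sum x_iy_i\gamma_i:Y\to\ft$ is smooth, and $\tX^!$ is its zero fibre. The torus $T^!=\cs^n/K^!$ has finitely many fixed points on $\tX^!$.

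Duality identifies $a_i$ with the class of the divisor $\{x_i=0\}$, so that $\{y_i=0\}$ has class $h-a_i=-a_i-\hbar$. These divisors have degrees $\beta_i$ and $-\beta_i$ on a curve of class $\beta\in\ft^*_\Z$. We quote two results.
\begin{itemize}
\item The map $P\to H$ is surjective, and its kernel is generated by the elements $v_C$, one for each $\al\in\Sigma_+$ \cite[Theorem 4.4]{HP}.
\item Quantum multiplication by a divisor has the form \eqref{shape}, where the theta shift replaces $q^\beta$ by $(-1)^{\sum\beta_i}q^\beta$ \cite[Theorem 4.2]{McBS}.
\end{itemize}

The next proposition is the relation of \cite[Proposition 6.4]{McBS}. We prove it directly, without any description of the operators $L_\al$. The support argument is adapted from \cite[Lemma 5.1]{McBS}, and the comparison with $Y$ is also used in \cite{JT}.

\begin{proposition}\label{lines}
The operator $r_\al$ kills $1\in\Qreg$.
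\end{proposition}

\begin{proof}
Exchange the names of $x_i$ and $y_i$ whenever $\al_i=-1$, so that $\{x_i=0\}$ and $\{y_i=0\}$ have classes $v_i$ and $-(v_i+\hbar)$ for all $i\in C$. For $I\subsetneq C$ and $\beta\neq0$, let
$$\Gamma_{\beta,I}:=\ev_{2*}\big(\ev_1^*v_I\cap[\overline{M}_{0,2}(Y,\beta)]^{\mathrm{vir}}\big).$$
The virtual dimension is $\dim Y-1$, so this is an equivariant class of codimension $|I|+1$ on $Y$. For $j\in C\smallsetminus I$, the divisor equation and deformation invariance in the family $Y\to\ft$ give
\begin{equation}\label{GW}
v_j\star[v_I]=[v_{I\cup\{j\}}]+\sum_{\beta\neq0}(-1)^{\sum\beta_i}\langle\beta,v_j\rangle\,q^\beta\,\Gamma_{\beta,I}|_{\tX^!}.
\end{equation}

For $J\subset\{1,\ldots,n\}$, the locus $Z_J:=\{x_iy_i=0\text{ for all }i\in J\}$ has pure codimension $|J|$ in $Y$. The function $x_iy_i$ is constant on a connected complete curve. If this constant is nonzero, then the curve misses $\{x_i=0\}$, and in particular $\beta_i=0$. Since $v_I$ is represented by $\{x_i=0\text{ for all }i\in I\}$, it follows that $\Gamma_{\beta,I}$ is represented by a cycle on $Z_{I\cup\supp\beta}$. It therefore vanishes if $|I\cup\supp\beta|>|I|+1$. A class $\beta$ that contributes to \eqref{GW} also has $\beta_j\neq0$, so its support lies in $I\cup\{j\}$. As $\al$ is a circuit, this forces $I\cup\{j\}=C$ and $\beta\in\Z\al$. By induction on $|I|$, and using \eqref{shape} to sum over the multiples of $\al$, we obtain
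\begin{equation}\label{products}
v_I\cdot1=[v_I]\quad\text{for $I\subsetneq C$},\qquad v_C\cdot1=(-1)^{|C|}\frac{q^\al}{1-q^\al}\,\Gamma|_{\tX^!},
\end{equation}
where $\Gamma:=\Gamma_{\al,C\smallsetminus\{j\}}$.

The cycle $\Gamma$ has codimension $|C|$, so it is a combination of the components of $Z_C$. We may read off the coefficients on the open set $U:=\{x_ky_k\neq0\text{ for all }k\notin C\}$, which meets every component and contains every connected complete curve that it meets. The $\gamma_k$ with $k\notin C$ generate $\al^\perp\cap\ft_\Z$. So the subgroup of $K^!$ fixing the coordinates outside $C$ is $\al(\cs)$, and where those coordinates are nonzero, semistability means that $(x_i)_{i\in C}\neq0$. Thus $U$ is a fibre bundle over a torus, with fibre the total space of $\mathcal{O}(-1)^{\oplus|C|}$ on $\mathbb{P}^{|C|-1}$.

The curves of class $\al$ in $U$ are the lines in the zero sections of the fibres, and they are unobstructed because $H^1(\mathbb{P}^1,\mathcal{O}(-1))=0$. The class $v_{C\smallsetminus\{j\}}$ cuts out one point of each $\mathbb{P}^{|C|-1}$, and exactly one line joins it to any other point. Hence $\Gamma$ is the subvariety $\{y_i=0\text{ for all }i\in C\}$ with multiplicity one, and its class is $(-1)^{|C|}v_C^+$.

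Now \eqref{products} gives $(1-q^\al)v_C\cdot1=q^\al[v_C^+]$. Since $v_C^+-v_C$ is a $\C[\hbar]$-combination of the $v_I$ with $I\subsetneq C$, and $[v_C]=0$, it also gives $(v_C^+-v_C)\cdot1=[v_C^+]$. Therefore $r_\al=(1-q^\al)v_C-q^\al(v_C^+-v_C)$ kills 1.
\end{proof}

\subsection{Duality}
\begin{theorem}\label{hypertoric}
Gale dual hypertoric varieties satisfy Conjecture \ref{conj}.
\end{theorem}

\begin{proof}
By \eqref{B} and \eqref{mm}, $B$ is the quotient of $P$ by the elements $v_C=r_\al^0$. So is $H$, which proves condition (a) of Theorem \ref{criterion}. Each $r_\al$ kills $1$ in both modules. If every $r_\al^0$ vanishes at $\chi_p+\hbar\la$, then this exponent factors through $H$, so it equals $\chi_{p'}$ for some fixed point $p'$. Then $\la=0$ by \eqref{distinct}, which proves condition (b).
\end{proof}

\section{The Springer resolution}
In this section $X$ is the nilpotent cone of a semisimple Lie algebra $\fg$, and $\tX^!=T^*(G^!/B^!)$, where $G^!$ is the simply connected group whose Lie algebra is Langlands dual to $\fg$.

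\subsection{Equivariant Hikita}
Let $W$ be the Weyl group, let $\rho$ be half the sum of the positive roots, and let $\ft'$ be a second copy of the Cartan subalgebra $\ft$. We have $\Azo=\ft\oplus\ft'\oplus\C\hbar$ and $\Lambda=(\Sym\ft')[\hbar]$. For $f\in\Sym\ft$, let $f'\in\Lambda$ be its copy, and let $f_\rho\in P$ be the result of substituting $x-\hbar\langle\rho,x\rangle$ for each $x\in\ft$.

Let $U_\hbar\fg$ be the Rees algebra of the enveloping algebra, with root vectors $e_\al$. By the PBW theorem,
$$(U_\hbar\fg)_0=(\Sym\ft)[\hbar]\;\oplus\;\sum_{\al>0}e_\al\,(U_\hbar\fg)_{-\al}.$$
Harish-Chandra's theorem \cite[Section 23.3]{Humphreys} says that, for each $f\in(\Sym\ft)^W$, there is a unique central element $z_f$ with first component $f_\rho$, and that these elements span the centre over $\C[\hbar]$. The algebra $\scrA$ is the quotient of $U_\hbar\fg\otimes\Sym\ft'$ by the relations $z_f=f'$. It is generated by $\scrA^2=\fg\oplus\ft'\oplus\C\hbar$, so $\Sigma$ is the root system of $\fg$, and we take $\xi$ to be dominant. By \eqref{B},
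\begin{equation}\label{Borel}
B=P\big/\big\langle f_\rho-f'\mid f\in(\Sym\ft)^W\big\rangle.
\end{equation}

On the dual side, $\ft_\Z$ is the character lattice of $T^!$, and $\ft'$ is the space of equivariant parameters for $T^!$. For $x\in\ft_\Z$, let $D_x\in H$ be the equivariant Chern class of the line bundle $G^!\times_{B^!}\C_x$, with $B^!$ chosen so that dominant weights give nef bundles, and extend linearly to $\ft$. Duality identifies $x_\rho$ with $D_x$. Borel's presentation of the equivariant cohomology of the flag variety says exactly that $H$ is the right-hand side of \eqref{Borel}. The fixed points are indexed by $w\in W$, with $x_\rho(\chi_w)=(wx)'$.

\subsection{The Casimir relation}
The main theorem of Braverman, Maulik, and Okounkov \cite[Theorem 1.1]{BMO}, whose parameter $t$ is our $-\hbar$, states that
$$D_x\star c=D_x\cup c-\hbar\sum_{\al\in\Sigma_+}\langle\al,x\rangle\frac{q^\al}{1-q^\al}(s_\al-1)c.$$
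(The theta shift is trivial, since the canonical bundle of $G^!/B^!$ is a square.) Here the reflections act on $H$ by the Springer action. This action is $\Lambda$-linear, fixes 1, and satisfies $s_\al D_y-D_{s_\al y}s_\al=-\hbar\langle\al,y\rangle$ for simple $\al$ and $y\in\ft$.

Apply this last relation to 1 and use $\langle\rho,s_\al y\rangle=\langle\rho,y\rangle-\langle\al,y\rangle$. We find that the map $y\mapsto[y]=D_y+\hbar\langle\rho,y\rangle$ commutes with the simple reflections, and hence with all of $W$. So $(s_\al-1)[y]=-\langle\al,y\rangle[\al^\vee]$ for every root $\al$, and
\begin{equation}\label{quadratic}
xy\cdot1=[xy]+\hbar\sum_{\al\in\Sigma_+}\langle\al,x\rangle\langle\al,y\rangle\frac{q^\al}{1-q^\al}[\al^\vee]\quad\text{in $\Qreg$}\qquad(x,y\in\ft).
\end{equation}
Apart from \eqref{shape}, this is all that we need to know about the quantum product.

Let $(\,,)$ be the Killing form, and let $t_\la\in\ft$ be the element dual to $\la\in\ft^*$. Normalize the root vectors by $(e_\al,e_{-\al})=1$, so that $[e_\al,e_{-\al}]=\hbar t_\al$. Let $\Omega:=\sum x_i^2$ for an orthonormal basis $\{x_i\}$ of $\ft$, and define
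$$r:=\Omega_\rho-\Omega'-2\hbar\sum_{\al\in\Sigma_+}\frac{q^\al}{1-q^\al}\,t_\al\;\in\;\Rreg.$$

\begin{proposition}\label{Casimir}
The operator $r$ kills both $1\in\Mreg$ and $1\in\Qreg$.
\end{proposition}

\begin{proof}
The element $\Omega_\rho+2\sum_{\al\in\Sigma_+}e_\al e_{-\al}$ is the Casimir element plus $\hbar^2(\rho,\rho)$, so it is $z_\Omega$, and it equals $\Omega'$ in $\scrA$. By \eqref{commutator}, we have
$$(\Omega_\rho-\Omega')\cdot1=-2\sum_{\al\in\Sigma_+}e_\al e_{-\al}=2\hbar\sum_{\al\in\Sigma_+}\frac{q^\al}{1-q^\al}\,t_\al\quad\text{in $\Mreg$}.$$
On the other side, $[\Omega_\rho-\Omega']=0$, and only the terms $x_i^2$ receive quantum corrections. By \eqref{quadratic}, we have
$$(\Omega_\rho-\Omega')\cdot1=\hbar\sum_{\al\in\Sigma_+}(\al,\al)\frac{q^\al}{1-q^\al}[\al^\vee]\quad\text{in $\Qreg$},$$
and $(\al,\al)\al^\vee=2t_\al$.
\end{proof}

\subsection{Duality}
The action of $W$ on $\ft'$, which is not the Springer action used above, induces compatible actions on $\Rreg$, $\Mreg$, and $\Qreg$ that fix 1. The last assertion of our final theorem is \cite[Conjecture 5.5]{KMP} in this case.

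\begin{theorem}\label{Springer}
Langlands dual nilpotent cones satisfy Conjecture \ref{conj}. The isomorphism restricts to an isomorphism $\Mreg^W\cong(\Qreg)^W$ of graded $\Rreg^W$-modules.
\end{theorem}

\begin{proof}
Condition (a) of Theorem \ref{criterion} holds because both $B$ and $H$ are given by \eqref{Borel}. For condition (b), we use the operator $r$ of Proposition \ref{Casimir}. We have $r^0=\Omega_\rho-\Omega'$, so for $w\in W$ and $\la\neq0$,
$$r^0(\chi_w+\hbar\la)=\sum_i\big((wx_i)'+\hbar\langle\la,x_i\rangle\big)^2-\Omega'=2\hbar\,(wt_\la)'+\hbar^2(\la,\la)\neq0.$$
The resulting isomorphism matches the $W$-invariant generators of two cyclic modules. It is therefore $W$-equivariant, and we may take invariants.
\end{proof}

\end{document}
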